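# Counting dividends by level: a short solution of the bail-out dividend problem with transaction costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junca, Moreno-Franco and Pérez proved that a two-threshold policy solves the bail-out dividend problem with a fixed transaction cost for a spectrally negative Lévy process. They also proved strong duality when the injected capital is constrained. We give a short proof of both results. A strategy is summarised by the expected discounted number of its payments that cross each level. The payoff is linear in this profile, and the strong Markov property gives linear constraints on it. Optimality then takes one chain of inequalities, and the thresholds come from one scalar equation. The proof uses no stochastic calculus, no generator and no smoothness assumption on the scale function.

## 1. The problem and the results

### Setting

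Let $X$ be a Lévy process with no positive jumps, non-monotone paths and mean $\mu=\mathbb E_0X_1>-\infty$, with its usual filtration. Fix a discount rate $q>0$, a transaction cost $\delta\ge0$ and an initial surplus $x\ge0$. We write $\mathbb E$ for $\mathbb E_x$.

A *strategy* $\pi=(D,R)$ consists of cumulative dividends $D$ and cumulative injections $R$. Both are adapted, nondecreasing and start at $0$. The process $R$ is right-continuous. The process $D$ is left-continuous, and is pure jump if $\delta>0$. Put
$$
\mathcal D=\int_{[0,\infty)}e^{-qt}\,dD_{t+},\qquad \mathcal R=\int_{[0,\infty)}e^{-qt}\,dR_t,\qquad \mathcal N=\sum_{t\ge0}e^{-qt}\mathbf 1\{D_{t+}>D_t\}.
$$
We require $X-D+R\ge0$ and $\mathcal R<\infty$ almost surely. For $\Lambda\ge1$ let
$$
J_\Lambda(\pi)=\mathbb E[\mathcal D-\delta\mathcal N-\Lambda\mathcal R],\qquad V_\Lambda(x)=\sup_\pi J_\Lambda(\pi),
$$
with $0\cdot\infty=0$. Since $\mathcal R=q\int_0^\infty e^{-qt}R_t\,dt$, and likewise for $\mathcal D$,
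$$
\mathcal D-\mathcal R\le q\int_0^\infty e^{-qt}X_t\,dt. \tag{1}
$$
The right side is integrable. So $J_\Lambda(\pi)$ is well defined, and it equals $-\infty$ if $\delta\,\mathbb E\mathcal N$ or $(\Lambda-1)\mathbb E\mathcal R$ is infinite.

Write $C(\pi)=\mathbb E\mathcal R$ and, when this is finite, $B(\pi)=\mathbb E[\mathcal D-\delta\mathcal N]$. For $K\ge0$, the constrained problem and its dual are
$$
V(x,K)=\sup\{B(\pi):C(\pi)\le K\},\qquad V^D(x,K)=\inf_{\Lambda\ge1}\{\Lambda K+V_\Lambda(x)\},
$$
where $\sup\emptyset=-\infty$. Allowing $0\le\Lambda<1$ in the infimum changes nothing, since injecting a large sum and paying it out then gives $V_\Lambda=\infty$.

Let $\psi(\theta)=\log\mathbb E_0e^{\theta X_1}$, and let $\Phi$ be the positive root of $\psi=q$. The scale function $W=W^{(q)}$ is the continuous, strictly increasing, nonnegative function on $[0,\infty)$ with Laplace transform $1/(\psi(\theta)-q)$ for $\theta>\Phi$. Set
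$$
Z(u)=1+q\int_0^uW,\qquad k(u)=\frac\mu q+\int_0^uZ,\qquad \underline K(u)=\frac{Z(u)}\Phi-k(u),
$$
$$
\zeta_\Lambda(b)=\frac{1-\Lambda Z(b)}{Z'(b)},\qquad G_\Lambda(a,b)=\frac{b-a-\delta-\Lambda\int_a^bZ}{Z(b)-Z(a)}\qquad(0\le a<b).
$$
The *$(a,b)$-policy* pays the surplus down to $a$ whenever it is at or above $b$, and injects just enough to keep it nonnegative.

### The theorems

**Theorem 1** ([1, Proposition 4.4 and Theorem 4.10]). *Let $\delta>0$ and $\Lambda\ge1$. Then $G_\Lambda$ has a unique maximiser $(a,b)$, and its maximum is $\zeta_\Lambda(b)$. The $(a,b)$-policy, denoted $\pi_\Lambda$, is optimal for every $x\geq 0$, and*
$$
V_\Lambda(x)=\zeta_\Lambda(b)Z(x\wedge b)+\Lambda k(x\wedge b)+(x-b)^+. \tag{2}
$$

**Theorem 2** ([1, Theorem 5.12]). *Let $\delta>0$ and $\overline K(x)=C(\pi_1)$. Then $V(x,K)=V^D(x,K)$ for all $x,K\ge0$. Moreover:*

1. *If $K<\underline K(x)$, then $V(x,K)=-\infty$.*
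2. *If $K=\underline K(x)$, then $V(x,K)=0$.*
3. *If $K\ge\overline K(x)$, then $V(x,K)=K+V_1(x)$.*
4. *If $\underline K(x)<K<\overline K(x)$, then for some $\Lambda\ge1$ we have $C(\pi_\Lambda)=K$ and $V(x,K)=\Lambda K+V_\Lambda(x)=B(\pi_\Lambda)$.*

Section 6 derives the companion result for $\delta=0$, [1, Theorem 5.5], from the same inequality.

### Earlier proofs, and what is new

Both theorems are due to Junca, Moreno-Franco and Pérez [1], building on [3] and [4]. They assume that $X$ has unbounded variation or an absolutely continuous Lévy measure, so that $W$ is $C^1$.

Wang, Wang, Chen and Wu [2] independently proved the optimality of a two-threshold policy for $\Lambda>1$. Their arXiv version assumes that $W$ is piecewise $C^1$ and uses mollification. These are the two proofs I know of. Both maximise $G_\Lambda$ by two-variable calculus and then verify a Hamilton–Jacobi–Bellman inequality.

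The contribution here is the proof. It replaces each main step of [1] by a more elementary one.

| Step | In [1] | Here |
|---|---|---|
| Thresholds | Partial derivatives and asymptotics of $G_\Lambda$, and the drawdown transform | Intermediate value theorem for one integral |
| Optimality | Smoothness, a generator inequality, gradient bounds, the Meyer–Itô formula, localisation | Strong Markov property and Fubini's theorem |
| Multiplier | Implicit function theorem, log-convexity of $Z$, level curves of the constraint | Intermediate value theorem in $\Lambda$ |

As a by-product, the regularity assumptions on $W$ are removed.

Several ingredients have precedents.

- Linear programs over occupation measures were used for impulse control of diffusions by Helmes, Stockbridge and Zhu [5].
- The telescoping in Lemma 4 and the mixture over levels in Proposition 6 are related to the method of excessive functions and expected suprema of Christensen and Salminen [6].
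- Concavity after a change of variable is a familiar device for diffusions [7, 8].
- The reduction in Lemma 3 is standard. A version appears in Noba [9], who treats the problem without fixed costs by dynamic programming and also avoids Itô's formula.

Theorems 1 and 2 use no result from these papers.

## 2. Standard facts

Let $\tau_u^+$ and $\tau_u^-$ be the first passage times of $X$ above and below $u$. Let $L_t=\sup_{s\le t}(-X_s)^+$, so that $Y=X+L$ is $X$ reflected at $0$. Let $\kappa_\ell=\inf\{t\ge0:Y_t\ge\ell\}$, and let $\mathbf e$ be an independent exponential time of rate $q$.

We use four textbook identities, none of which involves a control problem. For (F1)–(F3) see [10, Section 8.1, Theorem 8.1 and the duality lemma]. For (F4) see [11, Proposition 2]. Passage to $[\ell,\infty)$ and to $(\ell,\infty)$ occur at the same time almost surely.

- **(F1)** $\mathbb E_u[e^{-q\tau_\ell^+};\tau_\ell^+<\tau_0^-]=W(u)/W(\ell)$ for $0<u\le\ell$.
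- **(F2)** $\varphi(u):=\mathbb E_ue^{-q\tau_0^-}=Z(u)-Z'(u)/\Phi$ for $u\ge0$.
- **(F3)** Under $\mathbb P_0$, the variable $Y_{\mathbf e}$ is exponential with rate $\Phi$.
- **(F4)** $\mathbb E_ue^{-q\kappa_\ell}=Z(u\wedge\ell)/Z(\ell)$ for $u\ge0$ and $\ell>0$.

The function $\varphi(u)=\mathbb P_0(L_{\mathbf e}>u)$ is nonincreasing and tends to $0$. It is strictly positive, because a non-monotone Lévy process falls below any level with positive probability. Also $Z'=\Phi(Z-\varphi)\to\infty$.

By (F3), $\int_0^\infty\varphi=\mathbb E_0[Y_{\mathbf e}-X_{\mathbf e}]=1/\Phi-\mu/q$. Integrating (F2) over $[0,u]$ therefore gives
$$
\mathbb E_u\int_0^\infty e^{-qt}\,dL_t=\mathbb E_0(L_{\mathbf e}-u)^+=\int_u^\infty\varphi=\underline K(u). \tag{3}
$$
Thus $\underline K$ is bounded, and $\underline K(x)$ is the injection cost of the strategy $(0,L)$ that pays nothing. Every strategy has $R\ge L$, and hence $C(\pi)\ge\underline K(x)$.

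## 3. The profile of a strategy

Call a strategy *lazy* if it has the following form, where $T_0=0$ and $z_0=x$.

- Payments occur at successive stopping times $T_1,T_2,\ldots\in[0,\infty]$, and $N:=\mathbb E\sum_{j\ge1}e^{-qT_j}<\infty$.
- The $j$th payment lowers the surplus from $y_j$ to $z_j\in[0,y_j]$.
- On $(T_j,T_{j+1}]$ the surplus starts from $z_j$ and follows the increments of $X$, reflected at $0$. There are no other injections.

Terms with $T_j=\infty$ are zero. For the purpose of upper bounds we allow payments of size zero and charge $\delta$ for them too.

**Lemma 3.** *For every strategy with $\mathbb E\mathcal N<\infty$ there is a lazy strategy whose payoff $J_\Lambda$ is at least as large.*

*Proof.* Since $\mathcal N<\infty$, the payment times can be listed in increasing order as $T_1,T_2,\ldots$, with amounts $\xi_j$. Nonnegativity of the surplus forces
$$
R_t\ge R^*_t:=\sup_{s\le t}(D_{s+}-X_s)^+,
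$$
so replacing $R$ by $R^*$ does not increase $\mathcal R$.

The surplus is now reflected at $0$ between payments. Let $y_j\ge0$ be the value it would have at $T_j$ without the $j$th payment. That payment causes an additional simultaneous injection $(\xi_j-y_j)^+$. Cancel this amount from both the payment and the injection. The result is lazy, and the payoff has not decreased because $\Lambda\ge1$. ∎

The *profile* of a lazy strategy is the expected discounted number of payments that cross the level $u$:
$$
n(u)=\mathbb E\sum_{j\ge1}e^{-qT_j}\mathbf 1\{z_j\le u<y_j\},\qquad u\ge0.
$$

**Lemma 4.** *For a lazy strategy,*
$$
\mathbb E\mathcal D=\int_0^\infty n<\infty,\qquad \mathbb E\mathcal R=\underline K(x)+\int_0^\infty\varphi\,n, \tag{4}
$$
*and*
$$
0\le n\le N,\qquad \int_0^\ell n\,dZ\le Z(x\wedge\ell)\quad\text{for every }\ell>0. \tag{5}
$$

*Proof.* The bounds $0\le n\le N$ are clear, and $\mathbb E\mathcal D=\int n$ is Fubini's theorem. For a bounded, monotone, absolutely continuous function $f$, put
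$$
\Delta_j(f)=\mathbb E\big[e^{-qT_j}f(z_j)-e^{-qT_{j+1}}f(y_{j+1})\big].
$$
Since $N<\infty$, we may regroup the terms of the sum:
$$
\sum_{j\ge0}\Delta_j(f)=f(x)-\mathbb E\sum_{j\ge1}e^{-qT_j}\big(f(y_j)-f(z_j)\big)=f(x)-\int_0^\infty f'n. \tag{6}
$$

Let $Y^j$ be the surplus after the $j$th payment if nothing more were ever paid. It is a reflected process, equal to $z_j$ at $T_j$ and to $y_{j+1}$ at $T_{j+1}$. We apply the strong Markov property to it at these two times.

Take $f=\underline K$. By (3), $\Delta_j(f)$ is the expected discounted injection into $Y^j$ after $T_j$, minus that after $T_{j+1}$. This is the expected discounted injection of the strategy on $(T_j,T_{j+1}]$. So (6) gives the formula for $\mathbb E\mathcal R$. In particular $\mathbb E\mathcal R$ is finite, and by (1) so is $\mathbb E\mathcal D$.

Take $f=Z(\cdot\wedge\ell)/Z(\ell)$. Let $\sigma$ and $\sigma'$ be the first times at which $Y^j\ge\ell$, from $T_j$ on and from $T_{j+1}$ on respectively. Then $\sigma\le\sigma'$, so (F4) gives $\Delta_j(f)=\mathbb E[e^{-q\sigma}-e^{-q\sigma'}]\ge0$. Now (6) gives the last inequality in (5). ∎

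Put $p=1-\Lambda\varphi$. This is the net gain from paying out a unit of surplus held at a given level. It is nondecreasing and tends to $1$. By (4), every lazy strategy satisfies
$$
J_\Lambda(\pi)+\Lambda\underline K(x)=\int_0^\infty p\,n-\delta N. \tag{7}
$$

The $(a,b)$-policy is lazy. For it, (F4) gives $\mathbb Ee^{-qT_j}=\frac{Z(x\wedge b)}{Z(b)}\big(\frac{Z(a)}{Z(b)}\big)^{j-1}$, and so
$$
N=\frac{Z(x\wedge b)}{Z(b)-Z(a)},\qquad n=N\,\mathbf 1_{[a,b)}+\mathbf 1_{[b,\,x\vee b)}. \tag{8}
$$

It remains to maximise (7) subject to (5), which is a deterministic problem.

## 4. Proof of Theorem 1

For $0\le\beta\le\Lambda/\Phi$ define, on $[0,\infty)$,
$$
g_\beta=p-\beta Z'=1-\Lambda Z+(\Lambda/\Phi-\beta)Z'.
$$

**Lemma 5.** *The function $g_\beta(u)$ is a concave function of the variable $Z(u)$.*

*Proof.* For $u,h>0$, (F1) and translation give
$$
W(u)/W(u+h)=\mathbb E_0[e^{-q\tau_h^+};\tau_h^+<\tau_{-u}^-],
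$$
which is nondecreasing in $u$. This yields the well-known fact that $\log W$ is concave on $(0,\infty)$. Its right derivative $\nu=W'_+/W$ therefore exists and is nonincreasing. But $\nu$ is also the right derivative of $Z'=qW$ with respect to $Z$. So $Z'$ is concave in $Z$, and hence so is $g_\beta$. ∎

**Proposition 6.** *Let $\delta\ge0$ and $\Lambda\ge1$. Suppose that $\beta\in[0,\Lambda/\Phi]$ and $b>0$ satisfy*
$$
g_\beta(b)=0,\qquad g_\beta\le0\ \text{ on }[b,\infty),\qquad \int_0^bg_\beta^+\le\delta.
$$
*Then every strategy with $\mathbb E\mathcal N<\infty$ satisfies*
$$
J_\Lambda(\pi)\le v(x):=-\Lambda\underline K(x)+\beta Z(x\wedge b)+\int_b^{x\vee b}p.
$$
*Moreover $\zeta_\Lambda(b)=\beta-\Lambda/\Phi$, and $v(x)$ is the right side of (2).*

*Proof.* Let $r=\beta$ on $[0,b]$ and $r=p/Z'$ on $[b,\infty)$. This function is continuous and tends to $0$. It takes values in $[0,\beta]$, since $0\le p(b)\le p\le\beta Z'$ on $[b,\infty)$.

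It is also nonincreasing. Indeed, for $y>b$ the function $g_{r(y)}$ is nonnegative at $b$ and zero at $y$. By Lemma 5 it is nonnegative on $[b,y]$, which says that $r\ge r(y)$ there. Hence $r(u)=\rho((u,\infty))$ for a measure $\rho$ on $(0,\infty)$ of total mass $\beta$.

By Lemma 3 we may assume that $\pi$ is lazy. We have $p=rZ'+g_\beta\mathbf 1_{[0,b]}$, and $\int_0^bg_\beta n\le\delta N$ because $0\le n\le N$. By Fubini's theorem and (5),
$$
\begin{aligned}
\int_0^\infty pn-\delta N&\le\int_0^\infty rn\,dZ=\int\Big(\int_0^\ell n\,dZ\Big)\rho(d\ell)\\
&\le\int Z(x\wedge\ell)\,\rho(d\ell)=\beta+\int_0^xr\,dZ=\beta Z(x\wedge b)+\int_b^{x\vee b}p.
\end{aligned}
$$
With (7), this is the claimed bound.

Finally, $g_\beta(b)=0$ says that $\zeta_\Lambda(b)=\beta-\Lambda/\Phi$. So $v=\zeta_\Lambda(b)Z+\Lambda k$ on $[0,b]$, while $v'=\Lambda\varphi+p=1$ on $(b,\infty)$. ∎

**Proof of Theorem 1.** Let $A(\beta)=\int_0^\infty g_\beta^+$. Since $g_\beta\le1-\beta Z'$ and $Z'\to\infty$, dominated convergence shows that $A$ is finite and continuous on $(0,\Lambda/\Phi]$. Also
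$$
A(\Lambda/\Phi)=\int_0^\infty(1-\Lambda Z)^+=0,\qquad A(0+)=\int_0^\infty p^+=\infty.
$$
So we can choose $\beta\in(0,\Lambda/\Phi)$ with
$$
\int_0^\infty g_\beta^+=\delta. \tag{9}
$$
The continuous function $g_\beta$ is positive somewhere and tends to $-\infty$. By Lemma 5 there are $0\le a<b<\infty$ with
$$
g_\beta>0\ \text{ on }(a,b),\qquad g_\beta<0\ \text{ outside }[a,b],\qquad g_\beta(b)=0. \tag{10}
$$

Therefore $\int_z^yg_\beta\le\delta$ for $0\le z<y$, with equality exactly when $(z,y)=(a,b)$. Equivalently,
$$
G_\Lambda(z,y)+\frac\Lambda\Phi=\frac{\int_z^yp-\delta}{Z(y)-Z(z)}\le\beta, \tag{11}
$$
with the same equality case. So $(a,b)$ is the unique maximiser of $G_\Lambda$, and the maximum is $\beta-\Lambda/\Phi=\zeta_\Lambda(b)$.

Strategies with $\mathbb E\mathcal N=\infty$ have payoff $-\infty$, so Proposition 6 gives $V_\Lambda(x)\le v(x)$. For the $(a,b)$-policy, (8) and the equality in (11) give
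$$
\int_0^\infty pn-\delta N=N\Big(\int_a^bp-\delta\Big)+\int_b^{x\vee b}p=\beta Z(x\wedge b)+\int_b^{x\vee b}p.
$$
By (7), this policy attains $v(x)$. ∎

The information on the thresholds given in [1] can be read off from (10). Since $g_\beta=(\zeta_\Lambda-\zeta_\Lambda(b))Z'$, every maximiser of $\zeta_\Lambda$ lies in $[a,b)$. If $\Lambda=1$, then $g_\beta(0)\ge0$, so $a=0$.

## 5. Proof of Theorem 2

If $C(\pi)\le K$, then $B(\pi)=J_\Lambda(\pi)+\Lambda C(\pi)\le V_\Lambda(x)+\Lambda K$. Hence $V\le V^D$. It also follows that if $\pi$ attains $V_\Lambda(x)$ and $C(\pi)=K$, then
$$
V(x,K)=V^D(x,K)=\Lambda K+V_\Lambda(x)=B(\pi). \tag{12}
$$
We now regard $\beta,a,b$ from Section 4 as functions of $\Lambda$.

**Continuity.** By (11), $\beta$ is a finite-valued supremum of affine functions of $\Lambda$. It is thus convex and lower semicontinuous on $[1,\infty)$, and hence continuous there. So $g_\beta(u)$ is continuous in $\Lambda$ for each $u$.

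By (10), under a small change of $\Lambda$, any given point of $(a,b)$ stays in the interval $[a,b]$, and any given point outside $[a,b]$ stays outside. Therefore $a$ and $b$ are continuous in $\Lambda$. By (4) and (8), so is $C(\pi_\Lambda)$.

**The limit $\Lambda\to\infty$.** From $g_\beta(a)\ge0$ we get $\varphi(a)\le1/\Lambda$. Since $\varphi$ is positive and nonincreasing, $a\to\infty$. Once $a\ge x$, (8) and the convexity of $Z$ give
$$
\int_0^\infty n=\frac{Z(x)(b-a)}{Z(b)-Z(a)}\le\frac{Z(x)}{Z'(a)}\longrightarrow0.
$$
By (4), $C(\pi_\Lambda)\to\underline K(x)$. By (7), and by comparison with paying nothing, $0\le V_\Lambda(x)+\Lambda\underline K(x)\le\int n$. Thus
$$
\Lambda K+V_\Lambda(x)=\Lambda\big(K-\underline K(x)\big)+o(1)\qquad(\Lambda\to\infty). \tag{13}
$$

**The four cases.**

1. If $K<\underline K(x)$, then (13) gives $V\le V^D=-\infty$.
2. If $K=\underline K(x)$, then (13) gives $V\le V^D\le0$. Paying nothing is feasible and attains $0$.
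3. Let $K\ge C(\pi_1)$. At the second payment time $T_2>0$ of $\pi_1$, inject an extra amount $h\ge0$ and add it to that payment. This leaves $J_1$ unchanged and raises $C$ by $h\,\mathbb Ee^{-qT_2}$. Choose $h$ so that $C=K$, and apply (12) with $\Lambda=1$.
4. If $\underline K(x)<K<C(\pi_1)$, the intermediate value theorem gives $\Lambda$ with $C(\pi_\Lambda)=K$. Apply (12). ∎

## 6. The case of no transaction cost

Let $\delta=0$. The *barrier policy* at $b>0$ pays $(x-b)^+$ at once and then reflects the surplus at $0$ and at $b$. As in [1], we take its expected discounted dividends and injections from [3, Theorem 1]:
$$
B_b=\frac{Z(x\wedge b)}{Z'(b)}+(x-b)^+,\qquad \Psi_x(b)=\frac{Z(x\wedge b)Z(b)}{Z'(b)}-k(x\wedge b).
$$
We also use the value of $W(0)$ [10, Lemma 8.6]. It is $0$ if $X$ has unbounded variation. Otherwise $X_t=x+ct-S_t$ for a driftless subordinator $S$, and $W(0)=1/c$.

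With $\nu=W'_+/W$ as before, put
$$
H=Z-Z'/\nu,\qquad \overline K=1/Z'(0)-\mu/q,
$$
where $\overline K=\infty$ if $W(0)=0$.

**Theorem 7** ([1, Theorem 5.5]). *Let $\delta=0$. Then $V=V^D$. The map $\Psi_x$ is a decreasing bijection from $(0,\infty)$ onto $(\underline K(x),\overline K)$. If $K=\Psi_x(b)$ and $\Lambda=1/H(b)$, then $V(x,K)=\Lambda K+V_\Lambda(x)=B_b$.*

*Proof.* Since $\varphi$ is nonincreasing, (F2) gives $\nu\ge\Phi$, and so $H\ge\varphi>0$. Log-concavity gives $Z'(u)\le Z'(b)e^{-\nu(b)(b-u)}$, and integrating over $[0,b]$ yields $H(b)<1$.

The continuous function $\Psi_x$ has right derivative $-Z(x\wedge b)\nu(b)H(b)/Z'(b)<0$. Its limit at $0$ is $\overline K$, and by (F2) its limit at $\infty$ is $\underline K(x)$. This proves the bijection.

*The case $K=\Psi_x(b)$.* Take $\Lambda=1/H(b)>1$ and $\beta=\Lambda/\Phi-\Lambda/\nu(b)$. Then $g_\beta=1-\Lambda(Z-Z'/\nu(b))$ and its right derivative both vanish at $b$. By Lemma 5, $g_\beta\le0$ everywhere, so Proposition 6 applies.

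Its bound extends to all strategies. If $J_\Lambda(\pi)>-\infty$, then $\mathbb E\mathcal R$ and $\mathbb E\mathcal D$ are finite by (1). Postpone all dividends to the next multiple of $h>0$, keeping $R$ unchanged. This gives a strategy with bounded $\mathcal N$, so
$$
e^{-qh}\,\mathbb E\mathcal D-\Lambda\,\mathbb E\mathcal R\le v(x).
$$
Let $h\downarrow0$. Since $B_b-\Lambda\Psi_x(b)$ equals the right side of (2), the barrier policy attains $V_\Lambda(x)$. Now apply (12).

*The case $K\le\underline K(x)$.* The quantity $V_\Lambda(x)+\Lambda\underline K(x)$ is nonnegative, and it is nonincreasing in $\Lambda$ because $R\ge L$. At $\Lambda=1/H(b)$ it is at most $B_b$, which tends to $0$ as $b\to\infty$. So (13) holds, and cases 1 and 2 of Section 5 apply unchanged.

*The case $K\ge\overline K$.* Here $X$ has bounded variation. Take $D_t=x+ct$ for $t>0$, and $R=S$. This strategy has $C=(c-\mu)/q=\overline K$. It gives equality in (1), so it attains $V_1(x)=x+\mu/q$. Inject and pay out an extra amount at time $1$ to make $C=K$, and apply (12) with $\Lambda=1$. ∎

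## References

[1] M. Junca, H. Moreno-Franco and J. L. Pérez, *Optimal bail-out dividends problem with transaction cost and capital injection constraint*, arXiv:1808.02182 (2018); published in Risks 7 (2019). Numbering follows the 2018 arXiv text.

[2] W. Wang, Y. Wang, P. Chen and X. Wu, *Dividend and capital injection optimization with transaction cost for Lévy risk processes*, J. Optim. Theory Appl. 194 (2022), 924–965. Earlier version by Wang, Wang and Wu: arXiv:1807.11171.

[3] F. Avram, Z. Palmowski and M. R. Pistorius, *On the optimal dividend problem for a spectrally negative Lévy process*, Ann. Appl. Probab. 17 (2007), 156–180.

[4] R. L. Loeffen, *An optimal dividends problem with transaction costs for spectrally negative Lévy processes*, Insurance Math. Econom. 45 (2009), 41–48.

[5] K. L. Helmes, R. H. Stockbridge and C. Zhu, *A measure approach for continuous inventory models: discounted cost criterion*, SIAM J. Control Optim. 53 (2015), 2100–2140.

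[6] S. Christensen and P. Salminen, *Impulse control and expected suprema*, Adv. Appl. Probab. 49 (2017); arXiv:1503.01253.

[7] S. Dayanik and I. Karatzas, *On the optimal stopping problem for one-dimensional diffusions*, Stochastic Process. Appl. 107 (2003), 173–212.

[8] M. Egami, *A direct solution method for stochastic impulse control problems of one-dimensional diffusions*, SIAM J. Control Optim. 47 (2008), 1191–1218.

[9] K. Noba, *Stochastic control with dividend payments and capital injections for Markov additive processes*, arXiv:2604.00190 (2026).

[10] A. E. Kyprianou, *Fluctuations of Lévy Processes with Applications*, 2nd ed., Springer, 2014.

[11] M. R. Pistorius, *On exit and ergodicity of the spectrally one-sided Lévy process reflected at its infimum*, J. Theoret. Probab. 17 (2004), 183–220.
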